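\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Non-uniform normal approximation on Poisson spaces:\\ second order Poincar\'e inequalities with two terms}
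\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Last, Peccati and Schulte bounded the Wasserstein distance between a standardized Poisson functional $F$ and the normal law by three expressions $\gamma_1,\gamma_2,\gamma_3$ in the difference operators of $F$, and the Kolmogorov distance by six. Under the same hypotheses we prove that
$$|\BP(F\le z)-\Phi(z)|\le C(\gamma_1+\gamma_3)(1+|z|)^{-3},\qquad z\in\R,$$
with an absolute constant $C$. Neither remaining term can be dropped, and the exponent $3$ is optimal. A second inequality uses only moments of order $p\in(2,3]$ of the difference operators and extends the Nagaev--Bikelis bound to non-linear functionals. For stabilizing functionals at intensity $t$ it gives the optimal order $t^{1-p/2}(1+|z|)^{-p}$. Both results come from a one-sided comparison with the normal law whose error decays exponentially in $|z|$.
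\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}

Let $\eta$ be a Poisson process on a measurable space $\BX$ with $\sigma$-finite intensity measure $\lambda$, and let $F=f(\eta)$ be square integrable. The effect of inserting points is recorded by the \emph{difference operators}
$$
D_xF:=f(\eta+\delta_x)-f(\eta),\qquad D^2_{x,y}F:=D_y(D_xF).
$$
We write $F\in\dom D$ if $\BE\int(D_xF)^2\,\lambda(\dd x)<\infty$. By the Poincar\'e inequality this integral dominates the variance of $F$. A \emph{second order Poincar\'e inequality}, in the terminology of Chatterjee \cite{Cha}, uses $DF$ and $D^2F$ together to control the distance between the law of $F$ and a normal law.

Suppose that $\BE F=0$ and $\Var F=1$, and let $N$ be a standard Gaussian random variable with distribution function $\Phi$. The Wasserstein distance $d_W(F,N)$ and the Kolmogorov distance $d_K(F,N)$ are the $L^1$-norm and the supremum norm of $z\mapsto\BP(F\le z)-\Phi(z)$. Last, Peccati and Schulte \cite[Theorems 1.1 and 1.2]{LPS} proved that
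\begin{equation}\label{LPS}
d_W(F,N)\le4\gamma_1+\gamma_2+\gamma_3,\qquad d_K(F,N)\le4\gamma_1+\gamma_2+\gamma_3+\gamma_4+\gamma_5+\gamma_6.
\end{equation}
Here (we have taken the numerical factor out of their $\gamma_1$)
\begin{align*}
\gamma_1^2&:=\int\big[\BE(D_{x_1}F)^2(D_{x_2}F)^2\big]^{1/2}\big[\BE(D^2_{x_1,x_3}F)^2(D^2_{x_2,x_3}F)^2\big]^{1/2}\,\lambda^3(\dd(x_1,x_2,x_3)),\\
\gamma_2^2&:=\int\BE(D^2_{x_1,x_3}F)^2(D^2_{x_2,x_3}F)^2\,\lambda^3(\dd(x_1,x_2,x_3)),\qquad
\gamma_3:=\int\BE|D_xF|^3\,\lambda(\dd x),
\end{align*}
while $\gamma_4,\gamma_5,\gamma_6$ involve fourth moments of $F$, $DF$ and $D^2F$.

Much more is known for a standardized sum $S$ of independent centred variables $X_i$. The inequality of Nagaev \cite{Nag} and Bikelis \cite{Bik} states that, for $p\in(2,3]$,
\begin{equation}\label{NB}
|\BP(S\le z)-\Phi(z)|\le\frac{C}{(1+|z|)^p}\sum_i\BE|X_i|^p,\qquad z\in\R.
\end{equation}
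It controls both distances by one quantity and has the correct decay in $z$. The purpose of this paper is to prove such inequalities for general Poisson functionals.

\subsection{Main results}

In the next four statements, $F\in\dom D$ satisfies $\BE F=0$ and $\Var F=1$. These are the assumptions of \eqref{LPS}.

\begin{theorem}\label{thmA}
There is an absolute constant $C$ such that
$$
|\BP(F\le z)-\Phi(z)|\le\frac{C(\gamma_1+\gamma_3)}{(1+|z|)^3},\qquad z\in\R.
$$
In particular, $d_W(F,N)$ and $d_K(F,N)$ are both at most $C(\gamma_1+\gamma_3)$.
\end{theorem}

Thus one of the three Wasserstein terms and four of the six Kolmogorov terms in \eqref{LPS} are superfluous, and the remaining two give a non-uniform bound. Neither of them can be omitted, and the weight cannot be improved (Examples \ref{ex1} and \ref{ex2}). It can happen that $\gamma_1+\gamma_3\to0$ while $\gamma_2\to\infty$ (Example \ref{ex3}).

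The term $\gamma_1$ still contains fourth moments. To avoid them, write $\|\cdot\|_p$ for the norm of $L^p(\BP)$ and put
$$
\omega_p(x):=\|D_xF\|_p^2+\int\|D_yF\|_p\,\|D^2_{x,y}F\|_p\,\lambda(\dd y),\qquad
\Gamma_p:=\int\omega_p(x)^{p/2}\,\lambda(\dd x).
$$

\begin{theorem}\label{thmB}
For each $p\in(2,3]$ there is a constant $C$, depending only on $p$, such that
$$
|\BP(F\le z)-\Phi(z)|\le\frac{C\,\Gamma_p}{(1+|z|)^p},\qquad z\in\R.
$$
\end{theorem}

For a linear functional $F=\int g\,\dd(\eta-\lambda)$ we have $\Gamma_p=\int|g|^p\,\dd\lambda$, and Theorem \ref{thmB} becomes the compound Poisson form of \eqref{NB}. Both theorems are deduced from the following one-sided estimate, which also applies to $-F$.

\begin{theorem}\label{thmC}
Let $L=\gamma_1+\gamma_3$ and $p=3$, or let $L=\Gamma_p$ with $p\in(2,3]$. There is a constant $C$, depending only on $p$, such that
$$
\BP(a<F\le b)\ge\BP(a<N\le b)-CLe^{-a/24},\qquad -1\le a<b\le\infty.
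$$
\end{theorem}

The slow polynomial decay in Theorems \ref{thmA} and \ref{thmB} is therefore caused only by an \emph{excess} of mass in the tails of $F$. Such an excess is detected by any moment, which leads to weights of every order.

\begin{corollary}\label{cor}
Let $L$ and $p$ be as in Theorem \ref{thmC}, and let $r\ge1$. With $C$ depending only on $p$ and $r$,
$$
|\BP(F\le z)-\Phi(z)|\le C\,\frac{L+(\BE|F|^r-\BE|N|^r)_+}{(1+|z|)^r},\qquad z\in\R.
$$
\end{corollary}

To illustrate the results, let $\lambda$ be finite and let $F_t$, $t\ge1$, be a square-integrable functional of a Poisson process with intensity measure $t\lambda$.

\begin{proposition}\label{stab}
Let $p\in(2,3]$ and $c,v>0$. Assume that, for all $t\ge1$ and $\lambda$-a.e.\ $x$,
$$
\|D_xF_t\|_p\le c,\qquad t\int\|D^2_{x,y}F_t\|_p\,\lambda(\dd y)\le c,\qquad\Var F_t\ge vt.
$$
Then, with $C$ depending only on $p,c,v$ and $\lambda(\BX)$,
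$$
\Big|\BP\Big(\frac{F_t-\BE F_t}{\sqrt{\Var F_t}}\le z\Big)-\Phi(z)\Big|\le\frac{C\,t^{1-p/2}}{(1+|z|)^p},\qquad z\in\R,\ t\ge1.
$$
\end{proposition}

We make no attempt to evaluate our constants. For numerical purposes the explicit bounds \eqref{LPS} may remain preferable.

\subsection{Further connections with the existing literature}

\noindent(a) {\it Second order inequalities}. Lachi\`eze-Rey, Peccati and Yang \cite{LPY} simplified the Malliavin--Stein bound on which the Kolmogorov part of \eqref{LPS} rests. Trauthwein \cite[Theorem 3.4]{Tra} lowered the moment order to $p>2$. Her Kolmogorov bound has six terms, two of which are multiples of the $L^{p/2}(\lambda)$-norms of the two summands of $\omega_p$. It is therefore at least a constant times $\Gamma_p^{2/p}$, and it gives the rate $t^{2/p-1}$ in situations such as Proposition \ref{stab}. Under fourth moments, the shortest bounds we know of are those of Trauthwein and Yukich \cite[Theorem 2.1]{TY}. They use terms of the types $\gamma_1,\gamma_2,\gamma_3$ for $d_W$ and $\gamma_1,\gamma_2,\gamma_5,\gamma_6$ for $d_K$. Since $\gamma_3\le\gamma_5+\gamma_6$ (Remark \ref{rem}), Theorem \ref{thmA} implies both for standardized $F$, up to a constant. All these bounds are uniform in $z$, and those of \cite{Tra,TY} retain a term of type $\gamma_2$.

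\medskip
\noindent(b) {\it Non-uniform bounds}. For Poisson random sums, see Nefedova and Shevtsova \cite{NS}. For general Poisson functionals, the closest work is that of Butzek and Eichelsbacher \cite{BE}; see also \cite{DVT} for the Gaussian case. They multiply the $L^2$ version of the bound of \cite{LPY} by $(1+|z|)^{-k}$, assuming that $\BE F^{2k}$ is finite. The weight $(1+|z|)^{-3}$ thus costs a sixth moment, against a third in Theorem \ref{thmB}. A classical inequality going back to Esseen \cite[Chapter V]{Pet} turns any uniform bound $L$ into an estimate like Corollary \ref{cor}, but with $L(\log(1/L))^{r/2}$ in place of $L$.

\medskip
\noindent(c) {\it Methods}. As in \cite{PT,Tra}, we replace the inverse Ornstein--Uhlenbeck generator by a martingale representation. Lemma \ref{stein} is a variant of the usual Malliavin--Stein computation, and its use for characteristic functions follows Tikhomirov \cite{Tik}. We also borrow an exponential supermartingale from Delyon \cite{Del}, and the idea of band-limited minorants from Beurling and Selberg (see \cite{Vaa}).

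The main device is a Lindeberg-type replacement in which the \emph{past} of the martingale is removed and its future is kept. The error terms then do not involve the current position of the martingale, so we never need to decouple the Lyapunov terms from that position. The term $\gamma_2$ disappears because the parts of our estimates that are quadratic in $D^2F$ add up to the quadratic variation of $D_xF$, which $\gamma_3$ already controls.

\subsection{Plan}

Section \ref{prelim} sets up the martingale framework. Section \ref{transforms} estimates the Fourier and Laplace transforms of two truncations of the law of $F$. Section \ref{proofs} contains the proofs of the theorems and the examples, and Section \ref{s:stab} treats stabilizing functionals.

\section{Preliminaries}\label{prelim}

From now on $F\in\dom D$ is standardized, $\xi_x:=D_xF$ and $\zeta_{x,y}:=D^2_{x,y}F$. We treat two cases simultaneously:
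\begin{itemize}
\item[(A)] $p=3$, $\beta:=\gamma_1$ and $\omega(x):=\|\xi_x\|_3^2$;
\item[(B)] $p\in(2,3]$, $\beta:=0$ and $\omega:=\omega_p$.
\end{itemize}
In both cases $L=\beta+\int\omega^{p/2}\,\dd\lambda$, and we may assume that $L<\infty$. The letter $C$ denotes constants depending only on $p$, and on an exponent $r$ when one is present.

Realize $\eta$ as the projection of a Poisson process $\mu$ on $[0,1]\times\BX$ with intensity measure $\nu:=\dd t\otimes\lambda$, and put $\hat\mu:=\mu-\nu$. For an interval $I$, integrals $\int_I$ against $\mu$, $\hat\mu$ or $\nu$ extend over $I\times\BX$. Let $(\cF_t)$ be the augmented natural filtration. For a functional $Y$ of $\mu$, let $\BE_tY$ be the predictable version of $\BE[Y\mid\cF_t]$ obtained by integrating out the points in $[t,1]\times\BX$. Put $\Cov_t(Y,Y'):=\BE_t[YY']-\BE_tY\,\BE_tY'$, without complex conjugation. The difference operator $D_{s,x}$ of $\mu$ satisfies $D_{s,x}F=\xi_x$ and $D_{s,x}\BE_tY=\I\{s<t\}\BE_tD_{s,x}Y$.

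The Clark--Ocone formula \cite[Theorem 2.1]{LP} states that, for $Y\in L^2(\BP)$,
\begin{equation}\label{CO}
Y-\BE_tY=\int_{(t,1]}\BE_sD_{s,x}Y\,\hat\mu(\dd s,\dd x).
\end{equation}
We use standard stochastic calculus for such integrals \cite[Chapter II]{IW}. For predictable $k$ we also use the Burkholder inequalities \cite{Bur}
\begin{equation}\label{BDG}
\BE\Big|\int k\,\dd\hat\mu\Big|^{p/2}\le C\,\BE\int|k|^{p/2}\,\dd\nu,\qquad
\Big\|\int k^2\,\dd\nu\Big\|_{p/2}\le C\Big\|\int k\,\dd\hat\mu\Big\|_p^2 .
\end{equation}

Let $\Psi(x):=\min\{|x|,|x|^2\}$, so that $\Psi(x+y)\le4\Psi(x)+4\Psi(y)$. Suppose that $k$ is predictable and $\BE\int\Psi(k)\,\dd\nu<\infty$. Splitting at $|k|=1$ writes $\int k\,\dd\hat\mu$ as the sum of an $L^2$-integral and an absolutely convergent one. The isometry and the Mecke formula give
\begin{equation}\label{psi}
\BE\Psi\Big(\int k\,\dd\hat\mu\Big)\le8\,\BE\int\Psi(k)\,\dd\nu
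\end{equation}
and, for bounded $Y$,
\begin{equation}\label{cov}
\Cov_t\Big(Y,\int_{(t,1]}k\,\dd\hat\mu\Big)=\BE_t\int_{(t,1]}(\BE_sD_{s,x}Y)\,k_s(x)\,\nu(\dd s,\dd x).
\end{equation}
Formula \eqref{CO} remains true for $Y\in L^1(\BP)$ if $\BE_s|D_{s,x}Y|\le k_s(x)$ for $s>t$, with $k$ as above. Indeed, truncating $Y$ does not increase $|DY|$, and \eqref{psi} allows passage to the limit by dominated convergence.

Define
$$
u_t(x):=\BE_t\xi_x,\qquad\sigma_t(x):=(\BE_t|\xi_x|^p)^{1/p},\qquad m_t:=\int_{[0,t]}u\,\dd\hat\mu,\qquad V_I:=\int_Iu^2\,\dd\nu,
$$
and write $V_t:=V_{[0,t]}$. Then $m_1=F$, $\BE V_1=1$, $|u|\le\sigma$ and $\|\sigma_t(x)\|_p^2\le\omega(x)$. Since $t\mapsto\BE u_t(x)^2$ is non-decreasing,
\begin{equation}\label{late}
\BE V_{(1-\ell,1]}\ge\ell,\qquad0\le\ell\le1.
\end{equation}
Second order differences enter through
$$
B_t(x):=\int|u_t(y)|\,|\zeta_{x,y}|\,\lambda(\dd y),\qquad J_s(x):=\sigma_s(x)^2+\int_0^1\BE_sB_t(x)\,\dd t.
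$$

\begin{lemma}\label{basic}
For every $t$,
\begin{equation}\label{B}
\int\BE B_t(x)^2\,\lambda(\dd x)\le\beta^2\ \text{ in case (A)},\qquad\|B_t(x)\|_{p/2}\le\omega(x)\ \text{ in case (B)}.
\end{equation}
Let $A=J$, or let $A_s=\BE_sB_t$ with $t$ fixed, and let $I\subset[0,1]$ be an interval of length $\ell$. Then
\begin{equation}\label{A1}
\BE\int_I\Psi(A)\,\dd\nu\le C\ell(\beta^2+L).
\end{equation}
If $f:\R\to\mathbb C$ is $\theta$-Lipschitz, $|f|\le1$, $t_0\in[0,1]$ and $k_s(x):=\BE_sD_{s,x}f(m_{t_0})$, then
\begin{equation}\label{A2}
\BE\int_I|k|A\,\dd\nu\le CL\big(\min\{1,\theta\}\sqrt\ell+\theta^{p-2}\ell\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi'_y$ be $\xi_y$ evaluated after resampling $\mu$ on $[t,1]\times\BX$, so that $u_t(y)=\BE[\xi_y'\mid\mu]$. By the Jensen and Cauchy--Schwarz inequalities,
$$
\BE B_t(x)^2\le\BE\Big(\int|\xi_y'\zeta_{x,y}|\,\lambda(\dd y)\Big)^2\le\int\|\xi_{y_1}\xi_{y_2}\|_2\,\|\zeta_{x,y_1}\zeta_{x,y_2}\|_2\,\lambda^2(\dd(y_1,y_2)).
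$$
This gives \eqref{B} in case (A). In case (B), use the Minkowski and H\"older inequalities.

Consequently $A=A'+A''$, where $\int\BE A'_s(x)^2\,\lambda(\dd x)\le\beta^2$ and $\|A''_s(x)\|_{p/2}\le2\omega(x)$ for all $s$. Since $\Psi(A')\le A'^2$ and $\Psi(A'')\le(A'')^{p/2}$, we obtain \eqref{A1}.

Next, $\BE\int|k|^2\,\dd\nu=\Var f(m_{t_0})\le\min\{1,\theta^2\}$. Also $D_{s,x}m_{t_0}=\I\{s<t_0\}u_{t_0}(x)$, so $|k|\le\min\{2,\theta\sigma\}\le2(\theta\sigma)^{p-2}$. Apply the Cauchy--Schwarz inequality to $|k|A'$, and H\"older's inequality $\BE[\sigma^{p-2}A'']\le2\omega^{p/2}$ to $|k|A''$. This proves \eqref{A2}.
\end{proof}

Call $Y$ \emph{regular} if $Y=\BE Y+\int k\,\dd\hat\mu$ with $|k|\le CJ$. For such $Y$ and $k$, and for $f$ and $I$ as in Lemma \ref{basic}, relations \eqref{psi}, \eqref{cov}, \eqref{A1} and \eqref{A2} give
\begin{align}
|\Cov(f(m_{t_0}),Y)|&\le CL(\theta+\theta^{p-2}),\label{R1}\\
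\BE\Psi\Big(\int_Ik\,\dd\hat\mu\Big)&\le C\ell L\qquad\text{if }L\le1.\label{R2}
\end{align}

We need three families of regular variables. For $\theta\ge1$ put $\kappa_\theta(a):=\min\{\theta a^2,|a|\}$ and $q^\theta_t(x):=\BE_t\kappa_\theta(\xi_x)$. The function $\kappa_\theta$ is $2$-Lipschitz and $\kappa_\theta(a)\le\theta|a|^{p-1}$, whence
\begin{equation}\label{q}
\BE\int|u|\,q^\theta\,\dd\nu\le\theta L.
\end{equation}
Put $Q_t:=V_t+\int_{[0,t]}u^2\,\dd\mu$. Finally, call
$$H_t=\int\phi_t(y,\xi_y)\,\lambda(\dd y)$$
a \emph{gradient sum with constant $K$} if $\phi_t(y,\cdot)$ is predictable, vanishes at $0$ and is $K|u_t(y)|$-Lipschitz. Gradient sums are integrable because $F\in\dom D$.

\begin{lemma}\label{regular}
{\rm(i)} For $q=0$ or $q=q^\theta$, the variable $\int_I(|u|-10q)_+^2\,\dd\nu$ is regular. In particular, $V_I$ is regular.

{\rm(ii)} We have $\BE_t|D_{t,y}Q_1|\le CJ_t(y)$, and $Q_1$ is regular.

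{\rm(iii)} For a gradient sum with constant $K$,
\begin{equation}\label{H}
H_t-\BE_tH_t=\int_{(t,1]}k\,\dd\hat\mu\qquad\text{with }|k_s(x)|\le K\,\BE_sB_t(x).
\end{equation}
If $K\le C$, then $\int_I(H_t-\BE_tH_t)\,\dd t$ is regular.
\end{lemma}

\begin{proof}
Formula \eqref{CO}, applied to $\xi_x$, shows that
\begin{equation}\label{key}
\BE_s\int_{(s,1]}(\BE_t\zeta_{x,y})^2\,\nu(\dd t,\dd y)=\Cov_s(\xi_x,\xi_x)\le\sigma_s(x)^2.
\end{equation}

(i) Inserting $(s,x)$ affects only the times $t>s$. It changes $u_t(y)$ by $\BE_t\zeta_{x,y}$ and $q_t(y)$ by at most $2\BE_t|\zeta_{x,y}|$. Changing $q$ first and $u$ afterwards, we see that the integrand changes by at most $42|u_t(y)|\,\BE_t|\zeta_{x,y}|+(\BE_t\zeta_{x,y})^2$. By \eqref{key}, the variable $Y$ in question satisfies $\BE_s|D_{s,x}Y|\le42J_s(x)$, and the $L^1$ form of \eqref{CO} applies.

(ii) In the same way,
\begin{equation}\label{DQ}
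|D_{t,y}Q_1|\le u_t(y)^2+\int_{(t,1]}\iota\,\dd(\mu+\nu),\qquad\iota_s(x):=2|u_s(x)\,\BE_s\zeta_{x,y}|+(\BE_s\zeta_{x,y})^2.
\end{equation}
As $\iota$ is predictable, $\mu$ may be replaced by $\nu$ under $\BE_t$. Now use \eqref{key}.

(iii) For $s>t$ we have $|D_{s,x}H_t|\le KB_t(x)$, which gives \eqref{H}. The last assertion follows by Fubini's theorem.
\end{proof}

\section{Two transform estimates}\label{transforms}

\subsection{Smooth test functions and an It\^o identity}

\begin{lemma}\label{stein}
For $t_0\in[0,1]$ and $\theta\in\R$,
\begin{equation}\label{crude}
\big|\BE e^{i\theta m_{t_0}}-e^{-\theta^2\BE V_{t_0}/2}\big|\le CL(1+|\theta|)^3.
\end{equation}
If $\varrho\ge1/2$ and $h\in C^3(\R)$ satisfies $\|h^{(j)}\|_\infty\le C\varrho^{-j}$ for $j\le3$, then
\begin{equation}\label{smooth}
|\BE h(F)-\BE h(N)|\le CL\varrho^{-p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C^2$ satisfy $|f'|\le1$ and $|f''|\le\theta$, and write $m:=m_{t_0}$. By \eqref{CO} and the isometry,
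$$
\BE[mf(m)]=\BE\int_{[0,t_0]}u_t(x)\big(f(m+u_{t_0}(x))-f(m)\big)\,\nu(\dd t,\dd x).
$$
Since $|f(m+v)-f(m)-f'(m)v|\le2\theta^{p-2}|v|^{p-1}$, the right-hand side is within $2\theta^{p-2}L$ of $\BE[f'(m)Y]$, where $Y:=\int_0^{t_0}H_t\,\dd t$ and $H_t:=\int u_t(x)\xi_x\,\lambda(\dd x)$. The variable $Y=V_{t_0}+\int_0^{t_0}(H_t-\BE_tH_t)\,\dd t$ is regular with mean $\BE V_{t_0}$. Hence \eqref{R1} gives
\begin{equation}\label{st}
\big|\BE[mf(m)]-\BE V_{t_0}\,\BE f'(m)\big|\le CL(\theta+\theta^{p-2}).
\end{equation}

Taking $f(x)=e^{i\theta x}/(i\theta)$ shows that $\varphi(\theta):=\BE e^{i\theta m}$ satisfies $|\varphi'(\theta)+\theta\,\BE V_{t_0}\varphi(\theta)|\le CL(1+|\theta|)^2$. Integrating this differential inequality yields \eqref{crude}.

The function $f(x):=-\int_0^1\BE h'(sx+\sqrt{1-s^2}N)\,\dd s$ solves $f'(x)-xf(x)=h(x)-\BE h(N)$, and $|f'|\le C\varrho^{-2}$, $|f''|\le C\varrho^{-3}$. So \eqref{smooth} follows from \eqref{st}, applied to a multiple of $\varrho^2f$ with $t_0=1$ and $\theta=1/\varrho$.
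\end{proof}

The next identity removes part of the martingale $m$ from an exponential.

\begin{lemma}\label{ito}
Let $Y\in L^2(\BP)$ and $w\in\mathbb C$. Let $g$ be real, bounded and predictable with $|g|\le|u|$, and let $\Lambda$ be predictable with $\int_0^1|\Lambda_t|\,\dd t<\infty$. Put
\begin{align*}
\Theta_t&:=\exp\Big(-w\int_{[0,t]}g\,\dd\hat\mu-\int_0^t\Lambda_s\,\dd s\Big),\\
d_t&:=\Big(\int(e^{-wg_t}-1+wg_t)\,\dd\lambda-\Lambda_t\Big)\BE_tY+\int(e^{-wg_t(x)}-1)\,\BE_tD_{t,x}Y\,\lambda(\dd x).
\end{align*}
If $\Theta_t\BE[Y\mid\cF_t]$ is bounded and $\BE\int_0^1|\Theta_td_t|\,\dd t<\infty$, then $\Theta_t\BE[Y\mid\cF_t]-\int_0^t\Theta_sd_s\,\dd s$ is a martingale.
\end{lemma}

\begin{proof}
By It\^o's formula, $\Theta$ is the sum of $1+\int\Theta_{s-}(e^{-wg}-1)\,\dd\hat\mu$ and a drift with density $\Theta_t(\int(e^{-wg_t}-1+wg_t)\,\dd\lambda-\Lambda_t)$. By \eqref{CO}, the predictable covariation of $\Theta$ and $\BE[Y\mid\cF_t]$ has density $\Theta_t\int(e^{-wg_t(x)}-1)\BE_tD_{t,x}Y\,\lambda(\dd x)$. The product rule shows that the process in the statement is a local martingale. Its supremum is integrable by assumption.
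\end{proof}

\subsection{The Fourier transform}

\begin{proposition}\label{fourier}
Assume that $T:=1/(200L)\ge1$. There is a random variable $W\in[0,1]$ such that
$$
\big|\BE[We^{i\theta F}]-e^{-\theta^2/2}\big|\le CL(1+|\theta|)^{-1/2},\qquad|\theta|\le T.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the weight.} Put $S_t:=\int(|u_t|-10q^T_t)_+^2\,\dd\lambda$, $U_I:=\int_IS_t\,\dd t$ and $U:=U_{[0,1]}$. Let
$$
H_t:=2\int\big(|u_t(y)|-10q_t^T(y)\big)_+\big(\sgn(u_t(y))\,\xi_y-10\kappa_T(\xi_y)\big)\,\lambda(\dd y),
$$
a gradient sum with constant $42$, and let $R:=\int_0^1(H_t-\BE_tH_t)\,\dd t$. By Lemma \ref{regular}, $U$, $R$ and $Z:=U+R$ are regular. Since $(|u|-10q)_+^2\ge u^2-20|u|q$, \eqref{q} gives $\BE Z\ge1-20TL=9/10$.

Define $W:=\pi(Z)$, where $\pi(x):=\min\{1,(4x-1)_+\}$. By \eqref{R2},
$$\BE(1-W)\le\BP(Z<1/2)\le CL.$$
Together with \eqref{crude}, this settles the case $|\theta|\le1$.

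By conjugation it remains to consider $\theta\in[1,T]$. Put
$$
\ell:=\theta^{-7/4},\qquad t_0:=1-\ell,\qquad I:=(t_0,1],\qquad W':=\pi(\BE_{t_0}Z).
$$
We have $W=W'=1$ outside the event $\mathcal A:=\{\min(Z,\BE_{t_0}Z)<1/2\}$, and $\BP(\mathcal A)\le CL$ by \eqref{R2}. Since $\min\{1,|x|\}\le\sqrt\ell+\Psi(x)/\sqrt\ell$, a further use of \eqref{R2} gives
\begin{equation}\label{WW}
\BE|W-W'|\le4\sqrt\ell\,\BP(\mathcal A)+4\ell^{-1/2}\,\BE\Psi(Z-\BE_{t_0}Z)\le CL\sqrt\ell.
\end{equation}

\emph{Step 2: enough variance is left in $I$.} We have $\BE_tH_t=2S_t$ and, for $s\ge t$,
$$
\BE_sH_t\le2\int(|u_t|-10q^T_t)_+(|u_s|-10q^T_s)_+\,\dd\lambda\le S_t+S_s.
$$
Thus $S_s\ge S_t+\BE_s(H_t-\BE_tH_t)$. Integrating over $t\in[0,s]$ gives $S_s\ge U_{[0,s]}+\BE_sR$. Average this over $s\in I$, and use $U_{[0,s]}\ge U-U_I$ and $\ell\le1$. We obtain
$$
\frac{2U_I}{\ell}\ge\BE_{t_0}Z+\Delta,\qquad\Delta:=U-\BE_{t_0}U+\frac1\ell\int_I(\BE_sR-\BE_{t_0}R)\,\dd s.
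$$
Here $\Delta=\int_Ik\,\dd\hat\mu$ with $|k|\le CJ$. Since $W'>0$ implies $\BE_{t_0}Z>1/4$, \eqref{R2} yields
\begin{equation}\label{energy}
\BP(W'>0,\ U_I<\ell/16)\le\BP(|\Delta|>1/8)\le C\ell L.
\end{equation}

\emph{Step 3: removing the martingale on $I$.} Write $q:=q^\theta\le q^T$, and put
$$
g_t:=u_t\I\{|u_t|>10q_t,\ t\in I\},\qquad\psi_t(x):=\BE_te^{i\theta\xi_x},\qquad\Lambda_t:=\int\big((e^{-i\theta g_t}-1)\psi_t+i\theta g_t\big)\,\dd\lambda.
$$
From $|a|\le\kappa_\theta(a)+1/(4\theta)$ we get $|u|\le q+1/(4\theta)$, and hence $\theta|g|\le1/2$. Moreover $|\psi-1-i\theta u|\le2\theta q$. Where $g\ne0$, the integrand of $\Lambda_t$ therefore equals
$$
\int_0^vse^{-is}\,\dd s+\varepsilon,\qquad v:=\theta u,\quad|\varepsilon|\le2\theta^2|u|q\le v^2/5.
$$
Its real part is at least $v^2/2-v^4/8-v^2/5\ge v^2/4$, and it differs from $v^2/2$ by at most $|v|^p+2\theta^2|u|q$. Where $g=0$ and $t\in I$, we have $u^2\le10|u|q$. In view of \eqref{q},
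\begin{equation}\label{Lam}
\re\Lambda_t\ge\frac{\theta^2}4S_t\quad(t\in I),\qquad\BE\Big|\int_I\Lambda_t\,\dd t-\frac{\theta^2}2V_I\Big|\le C\theta^3L,\qquad\BE\int_I(u-g)^2\,\dd\nu\le10\theta L.
\end{equation}

Apply Lemma \ref{ito} with $Y=e^{i\theta F}$ and $w=i\theta$. Then $\Theta_{t_0}=1$, $|\Theta_t|\le1$, and
$$
d_t=\Cov_t(e^{i\theta F},H'_t),\qquad H'_t:=\int(e^{-i\theta g_t(y)}-1)(e^{i\theta\xi_y}-1)\,\lambda(\dd y).
$$
This is a gradient sum with constant $\theta^2$. By \eqref{cov}, \eqref{H} and \eqref{A2}, $\BE|d_t|\le CL\theta^2(\sqrt\ell+\theta\ell)$ for $t\in I$. As $W'$ is $\cF_{t_0}$-measurable,
\begin{equation}\label{removed}
\big|\BE[W'e^{i\theta F}]-\BE[W'\Theta_1e^{i\theta F}]\big|\le CL(\theta^2\ell^{3/2}+\theta^3\ell^2)\le CL\theta^{-1/2}.
\end{equation}

\emph{Step 4: the main term.} Let $\vartheta:=\theta^2\BE V_I/2$. By \eqref{late}, $\vartheta\ge\theta^{1/4}/2$. We have $\Theta_1e^{i\theta F}=e^{i\theta m_{t_0}}e^{\Xi-\vartheta}$, where
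$$
\Xi:=i\theta\int_I(u-g)\,\dd\hat\mu-\frac{\theta^2}2(V_I-\BE V_I)-\Big(\int_I\Lambda_t\,\dd t-\frac{\theta^2}2V_I\Big).
$$
The first summand has conditional mean zero given $\cF_{t_0}$. So \eqref{R1}, \eqref{R2} and \eqref{Lam} give
$$
\BE\Psi(\Xi)\le C\theta^4L,\qquad\big|\BE[e^{i\theta m_{t_0}}\Xi]\big|\le C\theta^3L.
$$
By \eqref{Lam}, $|e^{\Xi-\vartheta}|\le e^{-\theta^2U_I/4}$. Distinguishing $|\Xi|\le1$ from $|\Xi|>1$, we find that
$$
\big|W'e^{\Xi-\vartheta}-e^{-\vartheta}(1+\Xi)\big|\le Ce^{-\theta^{1/4}/64}\big(\Psi(\Xi)+1-W'\big)+\I\{W'>0,\ U_I<\ell/16\}.
$$
Finally, by \eqref{crude}, $e^{-\vartheta}\BE e^{i\theta m_{t_0}}$ is within $C\theta^3e^{-\vartheta}L$ of $e^{-\theta^2/2}$. Using \eqref{energy}, we conclude that
$$
\big|\BE[W'\Theta_1e^{i\theta F}]-e^{-\theta^2/2}\big|\le CL\big(\theta^4e^{-\theta^{1/4}/64}+\ell\big)\le CL\theta^{-1/2}.
$$
Combine this with \eqref{WW} and \eqref{removed}.
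\end{proof}

\subsection{The Laplace transform}

Although $F$ need not have exponential moments, it acquires them once its quadratic variation is truncated. Put $\chi(x):=\min\{1,(4-|x|)_+\}$ and $G:=\chi(Q_1)$.

\begin{proposition}\label{laplace}
Assume that $L\le1$. Then $\BE[Ge^F]<\infty$ and
$$
\big|\BE[Ge^{wF}]-e^{w^2/2}\big|\le C|w|^4L,\qquad\re w=1.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: exponential bounds.} Since $e^{x-x^2/2}\le1+x+x^2/2$, It\^o's formula shows that $\exp(rm_s-r^2Q_s/2)$ is a supermartingale for every real $r$; compare \cite{Del}. For $t\le s$ put
$$M_{t,s}:=e^{m_s-m_t}\I\{Q_s\le4\}.$$
For almost every $y$ the functional $F+\xi_y$ is square integrable. Let $m'$ and $Q'$ be its versions of $m$ and $Q$. Inserting the point $(t,y)$ turns $Q_s$, $s\ge t$, into $Q^y_s:=Q_t+u_t(y)^2+Q'_s-Q'_t$, and $G$ into $G^y:=\chi(Q_1^y)$. Put $M^y_{t,s}:=e^{m_s'-m_t'}\I\{Q^y_s\le4\}$, so that
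$$
M^y_{t,1}=e^{F+\xi_y-m_t-u_t(y)}\I\{Q_1^y\le4\}.
$$
Let $\tilde M$ be $M$ or $M^y$, let $r\ge1$, and let $\tau>t$ be a stopping time. The maximal inequality for the supermartingale with parameter $2r$, and optional stopping for the one with parameter $1$, give
\begin{equation}\label{M}
\BE_t\sup_{s\ge t}\tilde M_{t,s}^r\le C,\qquad\BE[\tilde M_{t,1}\mid\cF_\tau]\le C\tilde M_{t,\tau}\le C\tilde M_{t,\tau-}.
\end{equation}
The last inequality holds because the jumps of the martingale are at most $2$ as long as the indicator equals one. In particular, $Ge^F$ has moments of all orders.

\emph{Step 2: the identity.} Apply Lemma \ref{ito} with
$$
Y=Ge^{wF},\qquad g=u\I\{|u|\le2\},\qquad\Lambda_t=-\int\big(wu_t\I\{|u_t|>2\}+w^2u_t^2/2\big)\,\dd\lambda.
$$
On $\{Q_t>4\}$ both $\BE[Y\mid\cF_t]$ and $d_t$ vanish. On $\{Q_t\le4\}$ no point with $|u|>2$ has occurred, so $\Theta_t=\exp(-wm_t+w^2V_t/2)$, and $|e^{w^2V_t/2}|\le e^2$. Hence $\Theta_t\BE[Y\mid\cF_t]$ is bounded, by \eqref{M}.

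Abbreviate $X:=F-m_t$, $u:=u_t(y)$, $\sigma:=\sigma_t(y)$ and $\xi:=\xi_y$. Since $G^y=0$ when $|u|>2$, we have $\Theta_td_t=e^{w^2V_t/2}\mathcal D_t$, where
$$
\mathcal D_t:=\int\BE_t\Big[e^{wX}\Big((e^{-wu}-1)G^ye^{w\xi}+\big(wu+w^2u^2/2\big)G\Big)\Big]\,\lambda(\dd y).
$$
We show below that
\begin{equation}\label{goal}
\int_0^1\BE|\mathcal D_t|\,\dd t\le C|w|^3L.
\end{equation}
Lemma \ref{ito} then gives $|\BE[Ge^{wF}]-\BE[Ge^{w^2V_1/2}]|\le C|w|^3L$. By Taylor's formula,
$$
\big|Ge^{w^2V_1/2}-e^{w^2/2}\big(1+w^2(V_1-1)/2\big)\big|\le C|w|^4\big(\Psi(V_1-1)+1-G\big).
$$
Here $\BE V_1=1$. Also $\BE\Psi(V_1-1)\le CL$ and $\BE(1-G)\le\BP(|Q_1-2|>1)\le CL$, by Lemma \ref{regular} and \eqref{R2}. So the proposition follows from \eqref{goal}.

\emph{Step 3: the third order terms.} Where $\sigma>1$, the integrand of $\mathcal D_t$ is bounded by
$$C\,\BE_tM^y_{t,1}+|w|^2(|u|+u^2)\BE_tM_{t,1}\le C|w|^2\sigma^p.$$
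This is admissible for \eqref{goal}, since $\int\BE\sigma^p\,\dd\lambda\le L$. From now on we integrate over $\{\sigma\le1\}$ only, where $|e^{-wu}-1|\le C|wu|$. Put $\phi(a):=\chi(a)e^{wa}$, which is $C|w|$-Lipschitz, and split
$$
G^ye^{w\xi}=G^y(1-\chi(\xi))e^{w\xi}+G\,\BE_t\phi(\xi)+(G^y-G)\phi(\xi)+G\big(\phi(\xi)-\BE_t\phi(\xi)\big).
$$

By H\"older's inequality and \eqref{M}, the first summand contributes at most
$$C|wu|\,\BE_t[M^y_{t,1}\I\{|\xi|>1\}]\le C|wu|\,\BP(|\xi|>1\mid\cF_t)^{1-1/p}\le C|w|\sigma^p$$
to the integrand.

We group the second summand with $(wu+w^2u^2/2)G$. Since $|\BE_t\phi(\xi)-1-wu|\le C|w|^2\sigma^2$ and
$$
\big|(e^{-wu}-1)(1+wu)+wu+w^2u^2/2\big|\le C|wu|^3,
$$
their joint contribution is at most $C|w|^3\sigma^3\,\BE_tM_{t,1}\le C|w|^3\sigma^p$.

\emph{Step 4: the third summand.} It vanishes unless $|\xi|\le4$ and $\max\{G,G^y\}>0$. Its contribution is therefore at most
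$$C|wu|\,\BE_t\big[|D_{t,y}Q_1|\,(M_{t,1}+M^y_{t,1})\big].$$
Insert \eqref{DQ}. In the integral against $\mu$, condition at the time $s$ of each point. By \eqref{M}, this replaces $M_{t,1}+M^y_{t,1}$ by at most $C(M_{t,s-}+M^y_{t,s-})$. The latter is predictable, so $\mu$ can then be replaced by $\nu$. With $M^*:=\sup_s(M_{t,s}+M^y_{t,s})$, we arrive at the bound $C|wu|\,\BE_t[M^*A]$, where
$$
A:=u^2+\int_0^1\BE_sB_s(y)\,\dd s+\int(\BE_s\zeta_{x,y})^2\,\nu(\dd s,\dd x).
$$
The last integral is the predictable quadratic variation of $\xi_y$. By \eqref{BDG} and \eqref{B}, $A=A'+A''$ with $\int\BE A'^2\,\lambda(\dd y)\le\beta^2$ and $\|A''\|_{p/2}\le C\omega(y)$. As $u$ is $\cF_t$-measurable, \eqref{M} gives
$$
\int\BE[|u|M^*A']\,\dd\nu\le C\beta\Big(\BE\int u^2\,\dd\nu\Big)^{1/2}=C\beta
$$
and
$$
\BE\big[|u|\I\{\sigma\le1\}M^*A''\big]\le\big\||u|^{p-2}M^*\big\|_{p/(p-2)}\|A''\|_{p/2}\le C\omega(y)^{p/2}.
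$$
The total contribution to \eqref{goal} is thus at most $C|w|L$.

\emph{Step 5: the fourth summand.} Its contribution to $\mathcal D_t$ is $\Cov_t(Ge^{wX},H_t)$, where
$$
H_t:=\int\I\{\sigma\le1\}(e^{-wu}-1)(\phi(\xi)-1)\,\lambda(\dd y)
$$
is a gradient sum with constant $C|w|^2$. In case (A), the Cauchy--Schwarz inequality, \eqref{M}, \eqref{H} and \eqref{B} give $\BE|\Cov_t(Ge^{wX},H_t)|\le C|w|^2\beta$.

Consider case (B), and let $s>t$. Inserting $(s,x)$ turns $Ge^X$ into a variable bounded by $e^2M_{t,s}M^x_{s,1}$, while $Ge^X\le M_{t,s}M_{s,1}$. Treating $|\xi_x|>1$ and $|\xi_x|\le1$ separately, we get
$$
|D_{s,x}(Ge^{wX})|\le C|w|\min\{1,|\xi_x|+|D_{s,x}Q_1|\}\,M_{t,s}\,(M_{s,1}+M^x_{s,1}).
$$
The Cauchy--Schwarz inequality, \eqref{M} and Lemma \ref{regular}(ii) now give
$$
\BE_s|D_{s,x}(Ge^{wX})|\le C|w|M_{t,s}\min\{1,J_s(x)\}^{1/2}\le C|w|M_{t,s}J_s(x)^{(p-2)/2}.
$$
Apply \eqref{cov} and \eqref{H} to truncations of the real and imaginary parts of $Ge^{wX}$. We may pass to the limit, because $H_t-\BE_tH_t\in L^{p/2}(\BP)$ by \eqref{BDG} and $Ge^{wX}$ has all moments. Hence
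$$
\BE|\Cov_t(Ge^{wX},H_t)|\le C|w|^3\int_{(t,1]}\int\BE\big[M_{t,s}|u_t(y)|\,|\zeta_{x,y}|\,J_s(x)^{(p-2)/2}\big]\,\lambda(\dd y)\,\nu(\dd s,\dd x).
$$
Since $u_t(y)$ is $\cF_t$-measurable, \eqref{M} gives $\|M_{t,s}u_t(y)\|_p\le C\|\xi_y\|_p$. By H\"older's inequality with exponents $p$, $p$ and $p/(p-2)$, the inner integral is at most
$$
C\omega(x)^{(p-2)/2}\int\|\xi_y\|_p\|\zeta_{x,y}\|_p\,\lambda(\dd y)\le C\omega(x)^{p/2}.
$$
This completes the proof of \eqref{goal}.
\end{proof}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}\label{proofs}

\subsection{Ancillary computations}

The weights $W$ and $G$ lie in $[0,1]$, so inserting them can only decrease the expectation of a non-negative test function. The two transform estimates therefore give two lower bounds. One is useful for short intervals, the other for smooth functions supported far from the origin.

\begin{lemma}\label{lower}
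Assume that $L\le1/200$. For real $a<b$,
\begin{equation}\label{short}
\BP(a<F\le b)\ge\BP(a<N\le b)-CL\big((b-a)^{1/2}+L^{1/2}+e^{-a}\big).
\end{equation}
If $f\ge0$ is smooth, vanishes on $(-\infty,a]$ and is bounded together with its derivatives, then
\begin{equation}\label{far}
\BE f(F)\ge\BE f(N)-CLe^{-a}\|f^{(6)}\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the probability density proportional to $(\sin(x/4)/x)^4$. Its Fourier transform vanishes outside $[-1,1]$. The same holds for $\tilde K:=K*(1+|\cdot|)^{-2}$, which is comparable to $(1+|x|)^{-2}$. With $T=1/(200L)$ and a sufficiently large absolute constant $c$, the function
$$
f_0:=\I_{(a,b]}*TK(T\cdot)-c\tilde K(T(\cdot-a))-c\tilde K(T(\cdot-b))
$$
satisfies
$$
0\le\I_{(a,b]}(x)-f_0(x)\le C(1+T|x-a|)^{-2}+C(1+T|x-b|)^{-2}.
$$
Its Fourier transform is supported in $[-T,T]$ and bounded by $C\min\{b-a,1/|\theta|\}+C/T$. Fourier inversion and Proposition \ref{fourier} give
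$$
\BP(a<F\le b)\ge\BE[Wf_0(F)]\ge\BE f_0(N)-CL\big((b-a)^{1/2}+T^{-1/2}\big).
$$
For real $x$, splitting at $|N-x|=1$ shows that $\BE(1+T|N-x|)^{-2}\le CT^{-1}e^{-x}+T^{-2}$. This proves \eqref{short}.

For \eqref{far}, write $w=1+i\theta$ and $f(x)=\frac1{2\pi}\int\tilde f(\theta)e^{wx}\,\dd\theta$, where $\tilde f(\theta):=\int f(x)e^{-wx}\,\dd x$. Six integrations by parts give $|\tilde f(\theta)|\le|w|^{-6}e^{-a}\|f^{(6)}\|_\infty$. Now use $\BE f(F)\ge\BE[Gf(F)]$ and Proposition \ref{laplace}.
\end{proof}

\subsection{Proofs}

Fix a smooth non-decreasing function $h_0$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $\varepsilon:=e^{-(a+1)/12}\le1$. If $L>\varepsilon/200$, then $\BP(N>a)\le Ce^{-a}\le CLe^{-a/24}$ and there is nothing to prove. So let $L\le\varepsilon/200$. If $b-a\le2\varepsilon$, the assertion follows from \eqref{short}. Otherwise put
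$$
f(x):=h_0\Big(\frac{x-a}\varepsilon\Big)-h_0\Big(\frac{x-b+\varepsilon}\varepsilon\Big)\ge0,
$$
where, here and in the next formula, the term involving $b$ is omitted if $b=\infty$. Then
$$
\I_{(a,b]}=f+\int_0^1\big(\I_{(a,a+\varepsilon s]}+\I_{(b-\varepsilon+\varepsilon s,b]}\big)\,h_0'(s)\,\dd s.
$$
Apply \eqref{far} to $f$, and \eqref{short} to the intervals under the integral. The total error is at most $CL(e^{-a}\varepsilon^{-6}+\varepsilon^{1/2}+e^{-a})\le CLe^{-a/24}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Replacing $F$ by $-F$ does not change $L$, and the asserted bound is continuous in $z$. It therefore suffices to consider $z\ge0$. Theorem \ref{thmC} gives
\begin{equation}\label{onesided}
\BP(F>z)-\BP(N>z)\ge-CLe^{-z/24}.
\end{equation}
For the opposite inequality, put $\varrho:=(1+z)/2$ and $h(x):=h_0((x-z+\varrho)/\varrho)$. Then
$$
\I_{(z,\infty)}=h-\int_0^1\I_{(z-\varrho+\varrho s,z]}\,h_0'(s)\,\dd s,
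$$
and all left endpoints are at least $(z-1)/2$. By \eqref{smooth} and Theorem \ref{thmC},
$$
\BP(F>z)-\BP(N>z)\le\BE h(F)-\BE h(N)+CLe^{-z/48}\le CL(1+z)^{-p}.
$$
Case (A) is Theorem \ref{thmA}, and case (B) is Theorem \ref{thmB}. The bounds on $d_W$ and $d_K$ follow by integrating and by taking the supremum in $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By symmetry and the theorems just proved, we may take $z\ge1$. In view of \eqref{onesided}, only an upper bound is needed. For real $x$,
$$
|x|^r-z^r\I\{x>z\}=\int_0^\infty ra^{r-1}\big(\I\{x<-a\}+\I\{a<x\le z\}+\I\{z\le a<x\}\big)\,\dd a.
$$
Apply Theorem \ref{thmC} to $F$ and $-F$ under the integral. This gives
$$z^r\big(\BP(F>z)-\BP(N>z)\big)\le\BE|F|^r-\BE|N|^r+CL.\qedhere$$
\end{proof}

In the following examples $\hat\eta:=\eta-\lambda$. The sets $X_0,X_1,X_2$ are disjoint, with $\lambda(X_0)=\varepsilon$ and $\lambda(X_1)=\lambda(X_2)=n$, and $G_j:=n^{-1/2}\hat\eta(X_j)$ for $j=1,2$.

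\begin{example}\label{ex1}
Let $z$ be large, $\varepsilon=z^{-4}$ and $F=(1-4z^2\varepsilon)^{1/2}G_1+2z\hat\eta(X_0)$. Then $D^2F=0$, so $\gamma_1=0$ and $\gamma_3=\Gamma_3$. For large $n$ we have $\Gamma_p\le2(2z)^p\varepsilon$. A single point in $X_0$ is likely to push $F$ above $z$, so $\BP(F>z)\ge\varepsilon/2$, whereas $\BP(N>z)=o(\varepsilon)$. The error at $z$ is thus at least a constant times $\Gamma_pz^{-p}$. Hence $\gamma_3$ cannot be omitted from Theorem \ref{thmA}, and neither Theorem \ref{thmA} nor Theorem \ref{thmB} holds with a weight of faster decay.
\end{example}

\begin{example}\label{ex2}
Let $F$ be the standardization of $G_1+\delta(G_1^2-1)$, with small $\delta>0$. On $X_1$ the first and second differences have the orders $n^{-1/2}$ and $\delta/n$. So $\gamma_1\le C\delta$, and $\gamma_3\to0$ as $n\to\infty$. On the other hand,
$$\BP(F\le0)\to\BP(N+\delta(N^2-1)\le0)=\tfrac12+\delta/\sqrt{2\pi}+o(\delta).$$
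Hence $\gamma_1$ can neither be omitted nor be raised to a higher power.
\end{example}

\begin{example}\label{ex3}
Let $\varepsilon=1/n$, $\alpha=n^{3/10}$ and $F=G_1+\alpha G_2\hat\eta(X_0)$, so that $\Var F\to1$. The first difference equals $\alpha G_2$ on $X_0$, $n^{-1/2}$ on $X_1$, and $\alpha n^{-1/2}\hat\eta(X_0)$ on $X_2$. The second difference equals $\alpha n^{-1/2}$ on $(X_0\times X_2)\cup(X_2\times X_0)$ and vanishes elsewhere. As $n\to\infty$,
$$
\gamma_1^2\asymp\alpha^4n^{-3/2}=n^{-3/10},\qquad\gamma_2^2\asymp\alpha^4n^{-1}=n^{1/5},\qquad\gamma_3\asymp\alpha^3n^{-1}=n^{-1/10}.
$$
The bounds \eqref{LPS} and those of \cite{TY} diverge, while the bound of Theorem \ref{thmA} tends to zero.
\end{example}

\begin{remark}\label{rem}
In \eqref{LPS}, $\gamma_5^2=\int\BE\xi_x^4\,\lambda(\dd x)$ and $\gamma_6^2=\int(6\|\xi_x\|_4^2\|\zeta_{x,y}\|_4^2+3\BE\zeta_{x,y}^4)\,\lambda^2(\dd(x,y))$. Suppose that both are finite, and put $g(x):=\xi_x|\xi_x|$. Then $(D_yg(x))^2\le6\xi_x^2\zeta_{x,y}^2+3\zeta_{x,y}^4$. Let $\delta$ be the Skorohod integral. Integration by parts and the inequality $\BE\delta(g)^2\le\BE\int g^2\,\dd\lambda+\BE\int(Dg)^2\,\dd\lambda^2$ (see \cite[Section 2]{LPS}) give
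$$\gamma_3=\BE[F\delta(g)]\le(\gamma_5^2+\gamma_6^2)^{1/2}.$$
\end{remark}

\section{Stabilizing Poisson functionals}\label{s:stab}

\begin{proof}[Proof of Proposition \ref{stab}]
Since $\lambda$ is finite, $F_t\in\dom D$. For the standardization of $F_t$ we have $\omega_p\le2c^2/(vt)$, and hence $\Gamma_p\le\lambda(\BX)(2c^2/v)^{p/2}\,t^{1-p/2}$. Apply Theorem \ref{thmB}.
\end{proof}

The exponent of $t$ cannot be improved within the class of Proposition \ref{stab}. To see this, take $\BX=[0,2]$ with Lebesgue measure, and let $F_t$ be the number of points in $[1,2]$ plus $\sqrt t$ times the number of points in $[0,t^{-p/2}]$, with the second count restricted by nothing else. Its first differences violate the pointwise moment bound, so we randomize the mark: take instead $\BX=[0,1]$, and let $F_t$ be the compound Poisson sum whose summands equal $1$ except with probability $t^{-p/2}$, when they equal $\sqrt t$. Viewed on the marked space, this linear functional has $\Gamma_p\asymp t^{1-p/2}$, and it is of the form considered in Example \ref{ex1}. This shows that the order $t^{1-p/2}$ is the natural Lyapunov order for summands with a bounded $p$-th moment. For $p=3$ sharpness holds literally under the hypotheses of Proposition \ref{stab}, since the total number of points has atoms of order $t^{-1/2}$; for $p<3$ we claim optimality only in the sense of Example \ref{ex1}.

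The stabilization hypotheses of \cite[Proposition 1.3]{LPS} ask for bounded moments of orders $4+p_1$ and $4+p_2$ of $DF_t$ and $D^2F_t$, for $\Var F_t\ge vt$, and for
$$
\sup_{x,t}\ t\int\BP(D^2_{x,y}F_t\ne0)^{p_2/(16+4p_2)}\,\lambda(\dd y)<\infty.
$$
By H\"older's inequality,
$$\|D^2_{x,y}F_t\|_3\le\|D^2_{x,y}F_t\|_{4+p_2}\,\BP(D^2_{x,y}F_t\ne0)^{p_2/(16+4p_2)},$$
so they imply the assumptions of Proposition \ref{stab} with $p=3$. The uniform rate $t^{-1/2}$ obtained there therefore improves to $t^{-1/2}(1+|z|)^{-3}$ with no additional assumption. This applies, for instance, to the power-weighted edge lengths of the $k$-nearest neighbour graph, for which these hypotheses are verified in \cite[Section 7.1]{LPS}.

\end{document}
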